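\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Linear bounds for monochromatic $\ell$-cycle partition in $r$-edge-coloured~$K_n^{(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The edges of a $k$-uniform $\ell$-cycle are intervals of $k$ vertices in a cyclic order, with successive edges overlapping in $\ell$ vertices. The cycle is tight if $\ell=k-1$. Bandyopadhyay and Lo partitioned every large $r$-edge-coloured complete $k$-graph into a number of monochromatic tight cycles that is polynomial in~$r$, and conjectured a linear bound. For graphs, Li and Wang have since shown that no linear bound exists. We prove the linear bound for every cycle that is not tight: for all $\ell\le k-2$, every large $r$-edge-coloured complete $k$-graph can be partitioned into $O_k(r)$ monochromatic $\ell$-cycles. We also prove it for tight cycles if they are allowed to overlap. Both bounds have the best possible order in~$r$. Finally, we show that a partition may need $(1+\Omega_k(1))r$ cycles when $k-\ell$ divides~$k$.
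\end{abstract}

\section{Introduction}\label{sec:intro}

A graph or hypergraph is \emph{$r$-edge-coloured} if each of its edges has been given a colour from $\{1,\dots,r\}$. A subgraph is \emph{monochromatic} if only one colour appears on it. We study how many monochromatic cycles are needed to partition the vertex set.

The subject goes back to Lehel's conjecture that a red cycle and a blue cycle partition any red-blue complete graph, where single vertices and edges count as cycles. It was proved for large graphs by \L uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and in full by Bessy and Thomass\'e~\cite{BT}. For $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} obtained a partition into $O(r^2\log r)$ monochromatic cycles and conjectured that the right number is~$r$. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered the bound to $O(r\log r)$ for large complete graphs. Pokrovskiy~\cite{Pok} showed that $r+1$ cycles can be necessary, and Li and Wang~\cite{LW} recently ruled out any linear bound, with colourings that need $(1-o(1))r\log\log r$ cycles.

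We write $K_n^{(k)}$ for the complete $k$-uniform hypergraph (or \emph{$k$-graph}) on $n$ vertices. For $1\le\ell<k$, an \emph{$\ell$-cycle} is a $k$-graph whose edges are intervals in a cyclic order of its vertices, such that successive edges have exactly $\ell$ common vertices. It is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$. As usual, sets of at most $k$ vertices are admitted as degenerate cycles.

Gy\'arf\'as and S\'ark\"ozy~\cite{GS} proved that a bounded number of monochromatic loose cycles partition any $r$-edge-coloured~$K_n^{(k)}$, and S\'ark\"ozy~\cite{Sar} obtained the bound $50kr\log(kr)$ for large~$n$. Bustamante and Stein~\cite{BS} studied $\ell$-cycles in two colours. For tight cycles, the first bound independent of~$n$ is due to Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS}. Bandyopadhyay and Lo~\cite{BL} reduced it from tower type to $(2r)^{2^{k+4}}+2^{k+8}r\log(2r)$ for large~$n$. They conjectured that $C(k)r$ tight cycles suffice for each $k\ge2$, which by~\cite{LW} is false for $k=2$. See~\cite{Gy} for more background.

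We show that the linear bound is true for all cycles other than tight ones.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C=C(k)$ such that the following holds for all $1\le\ell\le k-2$, $r\in\mathbb N$ and $n\ge n_0(r,k)$. The vertex set of every $r$-edge-coloured $K_n^{(k)}$ can be partitioned into at most $Cr$ monochromatic $\ell$-cycles.
\end{theorem}

For tight cycles we obtain a linear bound when disjointness is not required. The tight partition problem itself is not settled here.

\begin{theorem}\label{thm:cover}
For every $k\ge3$ there is a constant $C=C(k)$ such that, for all $r\in\mathbb N$ and $n\ge n_0(r,k)$, the vertex set of every $r$-edge-coloured $K_n^{(k)}$ can be covered by at most $Cr$ monochromatic tight cycles.
\end{theorem}

At least $r$ cycles are needed in both theorems (see Proposition~\ref{prop:r}), so they determine the order of magnitude in~$r$. One might hope that the value $r$ proposed by Erd\H{o}s, Gy\'arf\'as and Pyber is asymptotically correct in Theorem~\ref{thm:main}. In general it is not.

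\begin{theorem}\label{thm:lower}
Let $1\le\ell\le k-2$ be such that $k-\ell$ divides~$k$. There is $\eps=\eps(k)>0$ such that, for all $r\ge r_0(k)$ and $n\ge n_0(r,k)$, some $r$-edge-coloured $K_n^{(k)}$ has no partition into fewer than $(1+\eps)r$ monochromatic $\ell$-cycles.
\end{theorem}

The proof of Theorem~\ref{thm:main} follows the absorption scheme of~\cite{EGP,GRSS,BL}: set aside a reservoir, remove long monochromatic cycles greedily, and cover what is left using the reservoir. In earlier work each greedy step removes a proportion of order $1/r$ of the vertices, and the leftover must be smaller than $n$ by a power of~$r$. This costs $r\log r$ cycles. We avoid the logarithm by means of two new ingredients. The first is a trade-off: the smaller the best available reservoir is, the longer the greedy cycles are. The second is an absorbing lemma which uses $8r$ cycles and needs the reservoir to exceed the leftover only by a factor independent of~$r$. No regularity lemma is used.

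In Section~\ref{sec:main} we state three lemmas and deduce Theorem~\ref{thm:main} from them. Sections~\ref{sec:notation} and~\ref{sec:connect} contain notation and a method for joining complete $k$-partite $k$-graphs into cycles. The two lemmas that form the trade-off are proved in Section~\ref{sec:tradeoff}. In Section~\ref{sec:absorb} we reduce the absorbing lemma and Theorem~\ref{thm:cover} to a statement about very small sets, which is proved in Section~\ref{sec:tiny}. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and close with some remarks in Section~\ref{sec:conclusion}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout, $k\ge3$, $1\le\ell\le k-1$, and we work inside an $r$-edge-coloured complete $k$-graph. Let $[n]=\{1,\dots,n\}$. We write $x\ll y$ to mean that $x>0$ is at most a suitable non-decreasing positive function of~$y$. Longer hierarchies are read from right to left. Disjoint always means vertex-disjoint.

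Let $U$ be a non-empty vertex set and $\eps>0$. A tuple of $k-1$ distinct vertices of~$U$ is \emph{$\eps$-heavy in colour~$c$} if it lies in at least $\eps|U|$ edges of colour~$c$ inside~$U$. We call $U$ \emph{$\eps$-rich} if at least $|U|^{k-1}/(4k)$ ordered tuples are $\eps$-heavy in some colour. Note that no set is $1$-rich.

A set that is not rich contains a long cycle, and a rich set contains a large reservoir.

\begin{lemma}\label{lem:long}
Let $\ell\le k-2$, $1/N\ll1/r,1/k$ and $0<\eps\le1$. Every set of $N$ vertices that is not $\eps$-rich contains a monochromatic $\ell$-cycle on at least $N/(20kr\eps)$ vertices.
\end{lemma}

\begin{lemma}\label{lem:reservoir}
Let $\ell\le k-2$, $1/N\ll1/r,1/k$ and $1/(2r)\le\eps\le1$. Let $U$ be an $\eps$-rich set of $N$ vertices, let $M=\eps^{2^k}N/(2^{10}k^3)$ and let $0\le m<M$ be an integer. Then there are sets $X\subseteq R\subseteq U$ with $|X|\ge M$ such that, for every $X'\subseteq X$ of size~$m$, the set $R\setminus X'$ can be partitioned into at most $r$ monochromatic $\ell$-cycles.
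\end{lemma}

The third lemma is the absorbing lemma. It is essential that $\alpha$ does not depend on~$r$.

\begin{lemma}\label{lem:absorb}
There is $\alpha=\alpha(k)\ge1$ such that the following holds for $\ell\le k-2$ and $1/n\ll1/r,1/k$. Let $X$ and $Z$ be disjoint vertex sets with $|X|=n\ge\alpha|Z|$. Then all but at most $2kr$ vertices of~$Z$ can be covered by at most $8r$ disjoint monochromatic $\ell$-cycles in $X\cup Z$, each of which has exactly a $1/k$ proportion of its vertices in~$Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the vertex set and $p=2^k$. Among all pairs $(U,\eps)$ such that $U$ is $\eps$-rich, choose one that maximises $\mu=\eps^p|U|$. Since $V$ is $1/(2r)$-rich, we have $\mu\ge n/(2r)^p$. Hence $\eps\ge1/(2r)$ and $|U|\ge n/(2r)^p$. Put
\[
M=\frac{\mu}{2^{10}k^3}\qquad\text{and}\qquad m=\left\lfloor\frac{M}{\alpha+1}\right\rfloor,
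\]
and let $X\subseteq R\subseteq U$ be given by Lemma~\ref{lem:reservoir}.

We remove monochromatic $\ell$-cycles from $V\setminus R$ until fewer than $m/k$ vertices remain. Suppose that $N\ge m/k$ vertices remain. By the maximality of~$\mu$, they do not form an $\eps'$-rich set, where $\eps'=\min\{1,2(\mu/N)^{1/p}\}$. So Lemma~\ref{lem:long} gives a cycle containing a proportion at least $(N/\mu)^{1/p}/(40kr)$ of them. As $m/k=\Omega_k(\mu)$, the number of cycles removed while $2^jm/k\le N<2^{j+1}m/k$ is at most $1+O_k(2^{-j/p}r)$. Only $O_k(\log(2r))$ values of $j\ge0$ occur. Summing the geometric series, we see that $O_k(r)$ cycles are removed altogether.

Let $Z_0$ be the remaining set, so $|Z_0|<m/k$. Choose $P\subseteq X$ such that $Z=Z_0\cup P$ has size $\lfloor(m+|Z_0|)/k\rfloor$. Then $|Z|\le m$ and $|X\setminus P|\ge M-m\ge\alpha m$, so Lemma~\ref{lem:absorb} applies to $X\setminus P$ and~$Z$. We have
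\[
m-k<|P|+(k-1)|Z|\le m.
\]
Thus $P$ and the vertices of $X\setminus P$ on the resulting cycles form a set of size between $m-k-2k^2r$ and~$m$. Extend it to a set $X'\subseteq X$ of size~$m$. Now $Z_0\cup X'$ is partitioned into at most $8r$ cycles and $O_k(r)$ single vertices, and $R\setminus X'$ can be partitioned into at most $r$ cycles.
\end{proof}

\section{Notation}\label{sec:notation}

Let $b=k-\ell$. An \emph{ordered edge} is a $k$-tuple of distinct vertices. When we say that tuples are disjoint or avoid a set, we refer to their sets of entries. A \emph{mixture} of tuples $(x_i)$ and $(y_i)$ of equal length is a tuple whose $i$th entry is $x_i$ or~$y_i$ for every~$i$. For ordered edges $e=(x_i)$ and $f=(y_i)$, we write
\[
e\oplus_i f=(y_1,\dots,y_i,x_{i+1},\dots,x_k).
\]

Let $G$ be a set of ordered edges. A \emph{$G$-path} from $e_0$ to~$e_m$ is a sequence $e_0,\dots,e_m$ of pairwise disjoint members of~$G$, called its \emph{rows}, such that $b$ divides~$m$ and
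\begin{equation}\label{eq:path}
e_j\oplus_i e_{j+1}\in G\quad\text{whenever } 0\le j<m,\ 1\le i<k \text{ and } b\mid jk+i.
\end{equation}
A \emph{$G$-cycle} is defined in the same way, except that $m\ge2$ and $e_m=e_0$. Since $b\mid m$, condition~\eqref{eq:path} is preserved when paths are concatenated. If the rows of a $G$-cycle are written one after another, then the interval of $k$ vertices that is preceded by $jk+i$ vertices consists of the entries of $e_j\oplus_ie_{j+1}$. Thus, if all members of~$G$ have the same colour, a $G$-cycle gives a monochromatic $\ell$-cycle on the same vertices. We identify the two.

A \emph{box of side~$t$} in~$G$ is a product $A_1\times\dots\times A_k\subseteq G$ with all $|A_i|=t$. Its vertex set is $\bigcup_iA_i$. We use the following form of a theorem of Erd\H{o}s~\cite{Erd}, which is obtained by applying Jensen's inequality once for each coordinate.

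\begin{lemma}\label{lem:box}
Let $F$ be a subset of $V_1\times\dots\times V_s$ of density~$d$. Choose $v_{ij}\in V_i$ independently and uniformly for $i\in[s]$ and $j\in[t]$. Then, with probability at least $d^{t^s}$, every transversal $(v_{1j_1},\dots,v_{sj_s})$ lies in~$F$.
\end{lemma}

In particular, if $1/n\ll d,1/t,1/k$, then any $dn^k$ ordered edges on $n$ vertices include a box of side~$t$. We also need the product Ramsey theorem.

\begin{lemma}[see {\cite[Chapter~5]{GRS}}]\label{lem:ramsey}
Let $1/t'\ll1/t,1/s$ and let $A_1,\dots,A_s$ be sets of size~$t'$. For every $2$-colouring of $\prod_i\binom{A_i}{2}$, there are sets $A_i'\subseteq A_i$ of size~$t$ such that $\prod_i\binom{A_i'}{2}$ is monochromatic.
\end{lemma}

Finally, a binomial or hypergeometric random variable with mean~$\nu$ is less than $\nu/2$ with probability at most $e^{-\nu/8}$, see~\cite[Theorems~2.1 and~2.10]{JLR}. We call this the Chernoff bound.

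\section{Joining boxes into cycles}\label{sec:connect}

In this section $G$ is a set of ordered edges on a set~$V$ of $n$ vertices. We use blow-ups of bounded size in place of regularity, in the spirit of Lang and Sanhueza-Matamala~\cite{LSM}.

A \emph{$t$-blow-up} of $(x_1,\dots,x_s)\in V^s$ is an array $(v_{ij})_{i\in[s],j\in[t]}$ of distinct vertices with $v_{i1}=x_i$ for all~$i$, such that $(x_{i_1},\dots,x_{i_k})\in G$ implies $(v_{i_1j_1},\dots,v_{i_kj_k})\in G$ for all $j_1,\dots,j_k\in[t]$.

\begin{lemma}\label{lem:typical}
Let $1/n\ll\xi\ll\beta,1/s,1/t,1/k$. Then all but at most $\beta n^s$ tuples in~$V^s$ have at least $\xi n^{s(t-1)}$ $t$-blow-ups.
\end{lemma}

\begin{proof}
Suppose that more than $\beta n^s$ tuples fail. Classify those with distinct entries by the set of index tuples $(i_1,\dots,i_k)$ that give a member of~$G$. Some class~$F$ has density at least $d=\beta2^{-s^k-1}$ in~$V^s$. By Lemma~\ref{lem:box}, at least $d^{t^s}n^{st}/2$ arrays of distinct vertices have all their transversals in~$F$. Each is a $t$-blow-up of its first column. So some member of~$F$ has at least $d^{t^s}n^{s(t-1)}/2$ blow-ups, a contradiction.
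\end{proof}

Call $I\subseteq[k]$ \emph{free} if $|I|=1$, or if $I=\{i,i+1\}$ and $b\nmid\gcd(i,k)$. If $b=1$, then only singletons are free. If $b\ge2$, then $\{1,2\}$ and $\{k-1,k\}$ are free, and so is one of $\{i-1,i\}$ and $\{i,i+1\}$ for each $1<i<k$. Hence every position lies in a free pair. This is the property of non-tight cycles on which Theorem~\ref{thm:main} rests.

A \emph{move} is a pair of members of~$G$ that agree outside a free set. A \emph{walk} is a sequence of members of~$G$ in which successive terms form moves. Put $a=k-1$ if $b=1$, and $a=k-2$ if $b\ge2$. An \emph{anchor} is a tuple $S\in V^a$, and an ordered edge \emph{extends}~$S$ if its last $a$ entries form~$S$. Any two members of~$G$ that extend~$S$ form a move. We call $\mathbf y\in V^{2k}$ a \emph{route from $S$ to~$e$} if all entries of~$e$ occur in~$\mathbf y$, and some walk with at most $k$ moves, using only vertices of $S$ and~$\mathbf y$, leads from a member of~$G$ extending~$S$ to~$e$.

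A set $D\subseteq G$ is \emph{$\delta$-linked in~$G$} if, for all disjoint $e,f\in D$ and all $W\subseteq V$ with $|W|\le\delta n$, there is a $G$-path from $e$ to~$f$ with at most $4k^3$ vertices whose other rows avoid~$W$. An anchor~$S$ is \emph{$(\eta,\delta)$-good for~$G$} if there is a $\delta$-linked set $D_S\subseteq G$ such that at most $\eta n^{2k}$ tuples are routes from~$S$ to a member of $G\setminus D_S$.

\begin{lemma}\label{lem:anchor}
Let $1/n\ll\delta\ll\eta,1/k$. Then all but at most $\eta n^a$ anchors are $(\eta,\delta)$-good for~$G$.
\end{lemma}

\begin{proof}
Let $s=a+4k$, $t=2k^2$, $\beta=\eta/4$ and $\delta\ll\xi\ll\eta,1/k$. Call an $s$-tuple \emph{typical} if it has at least $\xi n^{s(t-1)}$ $t$-blow-ups. Given any set of at most $2\delta n$ vertices, a typical tuple has a $t$-blow-up whose columns $2,\dots,t$ avoid that set. By Lemma~\ref{lem:typical}, at most $\beta^3n^s$ tuples are not typical. So, for all but at most $\beta n^a$ anchors~$S$, the concatenation $S\mathbf y\mathbf y'$ is typical for all but at most $\beta^2n^{4k}$ pairs $\mathbf y,\mathbf y'\in V^{2k}$. We show that any such~$S$ is good.

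If at most $\eta n^{2k}$ tuples are routes from~$S$, take $D_S=\emptyset$. Otherwise, call $\mathbf y$ \emph{usable} if $S\mathbf y\mathbf y'$ is typical for all but at most $\beta n^{2k}$ tuples~$\mathbf y'$. At most $\beta n^{2k}$ tuples are not usable. Let $D_S$ consist of all $e\in G$ to which there is a usable route from~$S$. It remains to show that $D_S$ is $\delta$-linked.

Let $e,f\in D_S$ be disjoint, with usable routes $\mathbf y_e$ and~$\mathbf y_f$, and let $|W|\le\delta n$. There are more than $4\beta n^{2k}$ routes from~$S$. So there is a route~$\mathbf y'$, to $g$ say, that avoids $W$, $e$ and~$f$, and for which both $S\mathbf y_e\mathbf y'$ and $S\mathbf y_f\mathbf y'$ are typical. The vertices of $S\mathbf y_e\mathbf y'$ carry a walk from $e$ to~$g$ with at most $2k+1$ moves.

Consider a move $(u,v)$ of this walk, with free set~$I$. We have $u\oplus_iv\in\{u,v\}$ unless $I=\{i,i+1\}$. Replace the move by a sequence with $b$ steps as follows. If $I=\{i,i+1\}$ with $b\mid i$, then $b\nmid k+i$, and we use $u,u,v,\dots,v$. In all other cases we use $u,v,\dots,v$. The result is a sequence $e=e_0,\dots,e_m=g$ that satisfies~\eqref{eq:path}, where $b\mid m$ and $m\le b(2k+1)<t$.

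Take a $t$-blow-up of $S\mathbf y_e\mathbf y'$ whose columns $2,\dots,t$ avoid $W$ and~$f$. For $0<j<m$, replace $e_j$ by its copy in column $j+1$. This makes the rows disjoint and preserves~\eqref{eq:path}, so it gives a $G$-path from $e$ to~$g$. In the same way we find a $G$-path from $g$ to~$f$ whose other rows avoid $W$ and the first path. Their concatenation is the required path.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $1/n\ll1/t\ll\delta,\gamma,1/k$. For $j\in[q]$, let $G_j$ be a set of ordered edges on~$V$, let $D_j$ be $\delta$-linked in~$G_j$, and let $\cB_j$ be a non-empty family of boxes of side~$t$ in~$D_j$. Suppose that all these boxes are disjoint. Then there are disjoint $G_j$-cycles $C_j$, $j\in[q]$, and a sub-box $B^*$ of each box~$B$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item for $B\in\cB_j$, some consecutive rows of~$C_j$ belong to~$B^*$ and partition its vertex set;
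\item the sub-boxes contain all but at most $\gamma n$ vertices of the boxes, and all but at most $\gamma n$ vertices of the cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $n/(kt)$ boxes. Reserve $b+1$ disjoint ordered edges in each, and call two of them its entrance and its exit. Order each $\cB_j$ cyclically. Join the exit of each box to the entrance of the next by a $G_j$-path with at most $4k^3$ vertices, whose other rows avoid all reserved edges and all earlier paths. This is possible, as there are at most $5k^2n/t\le\delta n$ vertices to avoid.

Delete from the boxes the unreserved vertices on these paths. Then shrink each box~$B$ to a largest sub-box~$B^*$ that contains its reserved edges and has side congruent to~$1$ modulo~$b$. In total at most $5k^3n/t\le\gamma n$ vertices are lost. Every mixture of two members of~$B^*$ lies in~$B^*$, so $B^*$ has a spanning $G_j$-path from its entrance to its exit. Concatenating the paths gives the cycles.
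\end{proof}

\section{Long cycles and reservoirs}\label{sec:tradeoff}

The next lemma explains why small codegrees give long cycles. If two entries of an ordered edge can be changed in many ways, but a single entry only in few, then the possible pairs of entries must be spread over many vertices.

\begin{lemma}\label{lem:spreadlinked}
Let $b\ge2$, $1/n\ll\delta\ll\rho,1/k$ and $0<\eps\le1$. Let $G$ be a set of at least $\rho n^k$ ordered edges on $n$ vertices, of which at most $\eps n$ have any given entries in any given $k-1$ positions. Then there is a $\delta$-linked set $D\subseteq G$ such that every set~$W$ of at most $\rho n/(8k\eps)$ vertices is avoided by at least $\delta n^k$ members of~$D$.
\end{lemma}

\begin{proof}
Let $\delta\ll\eta\ll\rho,1/k$. Delete from~$G$ all members that extend an anchor which is not $(\eta,\delta)$-good for~$G$. By Lemma~\ref{lem:anchor}, there are at most $\eta n^k$ of these. By a \emph{class} we mean the set of surviving members with given entries outside a given free pair. While some non-empty class has fewer than $\rho n^2/(2k)$ members, delete them all. This removes at most $\rho n^k/2$ further members, so a non-empty set~$G'$ remains. Let $S$ be an anchor extended by a member of~$G'$, and let $D=D_S$.

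Given $W$, each non-empty class of~$G'$ has at least
\[
\frac{\rho n^2}{2k}-2|W|\eps n\ge\frac{\rho n^2}{4k}
\]
members whose two free entries lie outside~$W$. Fix free pairs $I_1,\dots,I_k$ with $i\in I_i$, so $I_1=\{1,2\}$. Start from a member of~$G'$ extending~$S$. For $i=1,\dots,k$ in turn, choose its entries in~$I_i$ afresh outside~$W$, staying in~$G'$. The $2k$ chosen vertices form a route from~$S$ to an ordered edge~$e$ that avoids~$W$, and $e$ is read off from $k$ fixed positions of this route. There are at least $(\rho/4k)^kn^{2k}$ outcomes, and $e\in D$ in all but $\eta n^{2k}$ of them. Each $e$ arises at most $n^k$ times, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:long}}

\begin{proof}
Let $1/N\ll1/t\ll\delta\ll1/r,1/k$. As the set is not $\eps$-rich, at most $N^k/4$ of its ordered edges become $\eps$-heavy in some colour when one entry is deleted. Among the others, at least $N^k/(2r)$ have the same colour. Apply Lemma~\ref{lem:spreadlinked} to these, with $\rho=1/(2r)$, to obtain~$D$. By Lemma~\ref{lem:box}, we can greedily choose disjoint boxes of side~$t$ in~$D$ until they cover at least $N/(16kr\eps)$ vertices. Lemma~\ref{lem:cycles} with $\gamma=1/(80kr)$ now gives the cycle.
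\end{proof}

\subsection{Proof of Lemma~\ref{lem:reservoir}}

We find cycles with many positions that can each be filled in many ways, and then apply Hall's theorem. The resulting structure plays the same role as the half-dense matchings of~\cite{GRSS,BL} and the robustly matchable graphs of Montgomery~\cite{Mon}.

\begin{proof}
Let $\lambda=\eps^{2^{k-1}}/4$ and $1/N\ll1/t'\ll1/t\ll\delta\ll1/r,1/k$. Let $H_c$ be the set of ordered edges $(x_1,\dots,x_k)$ of colour~$c$ in~$U$ such that $(x_2,\dots,x_k)$ is $\eps$-heavy in colour~$c$. Then $\sum_c|H_c|\ge\eps N^k/(4k)$.

\medskip\noindent\textbf{Step 1:} Flexible boxes.

Let $A_1\times\dots\times A_k$ be a box in~$H_c$. Call a pair of disjoint tuples $T,T'\in A_2\times\dots\times A_k$ \emph{flexible} if at least $2\lambda N$ vertices of~$U$ form an edge of colour~$c$ with every mixture of $T$ and~$T'$. Call the box \emph{flexible} if all such pairs are.

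Every box of side~$t$ in~$H_c$ has a flexible pair. Indeed, on average a vertex of~$U$ forms an edge of colour~$c$ with at least an $\eps$ proportion of $A_2\times\dots\times A_k$. Choose $T$ and $T'$ independently and uniformly. By Lemma~\ref{lem:box} and convexity, the expected number of vertices that form such an edge with all their mixtures is at least $4\lambda N$. The probability that $T$ and $T'$ intersect is at most $k/t\le\lambda$, so some disjoint pair is flexible. By Lemma~\ref{lem:ramsey}, it follows that every box of side~$t'$ in~$H_c$ contains a flexible box of side~$t$.

\medskip\noindent\textbf{Step 2:} Finding the cycles.

We choose disjoint flexible boxes of side~$t$ in rounds, stopping as soon as they cover $\lambda N/(16k^2)$ vertices. At the start of a round, at least $\eps N^k/(8k)$ members of $\bigcup_cH_c$ avoid the boxes chosen so far. Those in some~$H_c$ form a set~$G$ of size at least $\rho N^k$, where $\rho=\eps/(8kr)$. Apply Lemma~\ref{lem:spreadlinked} to~$G$, with $1$ in place of~$\eps$, to obtain~$D$. By Lemma~\ref{lem:box} and Step~1, we can add flexible boxes from~$D$ until we stop or they cover $\rho N/(8k)$ new vertices. Since $\rho N/(8k)\ge\lambda N/(16k^2r)$, there are at most $r$ rounds.

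Apply Lemma~\ref{lem:cycles} with $\gamma=\lambda/(80k^2)$ and one family for each round. We obtain at most $r$ disjoint monochromatic $\ell$-cycles on at most $\lambda N$ vertices in total. The sub-boxes cover at least $\lambda N/(20k^2)$ vertices.

\medskip\noindent\textbf{Step 3:} Defining $X$ and~$R$.

Consider a row that lies in one of the sub-boxes and is not its first row. Call the position of its first entry in the cycle a \emph{slot}. The number~$\sigma$ of slots satisfies $\lambda N/(32k^3)\le\sigma\le\lambda N$. An interval of $k$ vertices containing a slot consists of that slot and a mixture of the last $k-1$ entries of its row and of the preceding row. By flexibility, each slot has a list of at least $\lambda N$ vertices of~$U$ outside the cycles, any of which can fill it without changing the colour of an edge. No edge contains two slots, so different slots can be refilled independently with distinct vertices.

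Choose a random set~$Y$ of $\sigma$ vertices of~$U$ outside the cycles. By the Chernoff bound, we may fix $Y$ so that it contains at least $\lambda\sigma/2\ge M>m$ vertices of every list. For a set~$A$ of slots, let $\Gamma(A)$ be the set of vertices of~$Y$ on their lists. The set of all slots satisfies $|\Gamma(A)|\le|A|+m$. Let $A$ be a minimal non-empty set with this property. Then $|\Gamma(A')|>|A'|+m$ for every non-empty $A'\subsetneq A$. Moreover $|\Gamma(A)|=|A|+m$, by the size of the lists if $|A|=1$, and by deleting one slot from~$A$ otherwise.

Let $X=\Gamma(A)$, so $|X|\ge M$. Let $R$ consist of $X$ and all vertices of the cycles except those in the slots of~$A$. For every $X'\subseteq X$ of size~$m$, Hall's theorem gives a perfect matching between $A$ and $X\setminus X'$ that respects the lists. Filling the slots accordingly gives the required partition of $R\setminus X'$.
\end{proof}

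\section{The reduction of Lemma~\ref{lem:absorb}}\label{sec:absorb}

In this section and the next, $X$ and $Z$ are disjoint vertex sets with $|Z|\le|X|=n$, and $\ell=k-1$ is allowed unless stated otherwise. A \emph{face} is an element of~$X^{k-1}$. Let $G_c$ be the set of ordered edges of colour~$c$ in $Z\times X^{k-1}$, on the vertex set $X\cup Z$. A \emph{balanced cycle} is a $G_c$-cycle for some~$c$. Exactly a $1/k$ proportion of its vertices lie in~$Z$.

The following lemma deals with sets~$Z$ that are very small in terms of~$r$. It is proved in Section~\ref{sec:tiny}.

\begin{lemma}\label{lem:tiny}
Let $1/n\ll\gamma\ll1/r,1/k$ and $|Z|\le\gamma n$. Then all but at most $2kr$ vertices of~$Z$ can be covered by at most $2r$ disjoint balanced cycles.
\end{lemma}

To reach this situation, we choose $O(r)$ anchors and build one cycle for each. A \emph{coloured anchor} is a pair $(S,c)\in X^a\times[r]$. It is \emph{$(\eta,\delta)$-good} if $S$ is $(\eta,\delta)$-good for~$G_c$. Writing $S=(w_{k-a+1},\dots,w_k)$, we say that $(x_1,\dots,x_k)$ \emph{follows} $(S,c)$ if
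\[
(x_1,\dots,x_i,w_{i+1},\dots,w_k)\in G_c\quad\text{for all } k-a\le i\le k.
\]
If $e$ follows $(S,c)$, then every $2k$-tuple beginning with~$e$ is a route from $S$ to~$e$. Hence, if $(S,c)$ is $(\eta,\delta)$-good, then all but at most $\eta(2n)^k$ of the ordered edges that follow it lie in a set $D_{S,c}$ which is $\delta$-linked in~$G_c$.

For $z\in Z$ and a set~$\cA$ of coloured anchors, let $F_z(\cA)$ be the set of faces~$T$ such that $(z,T)$ follows a member of~$\cA$. A set of faces is \emph{$(s,\beta)$-spread} if every set of at most $sn$ vertices is avoided by at least $\beta n^{k-1}$ of its members.

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\delta\ll\eta\ll\beta,\gamma,1/r,1/k$. Let $\cA$ be a set of at most $6r$ $(\eta,\delta)$-good coloured anchors, and let $Z'\subseteq Z$. Suppose that $F_z(\cA)$ is $(s_z,\beta)$-spread for each $z\in Z'$, where $s_z>0$ and $\sum_{z\in Z'}1/s_z\le n/k$. Then all but at most $\gamma n$ vertices of~$Z'$ can be covered by at most $|\cA|$ disjoint balanced cycles.
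\end{lemma}

\begin{proof}
Let $1/n\ll1/t\ll\delta$ and $g=\lfloor\gamma n/4\rfloor$, where we may assume $\gamma\le1$. Order $Z'$ so that $s_z$ is non-decreasing. The $j$th vertex~$z$ satisfies $j/s_z\le n/k$, that is, $s_zn\ge kj$. Cut the ordering into consecutive parts $Z_0,Z_1,\dots$ of size~$g$, the last possibly smaller. There are at most $6/\gamma$ parts.

For $i=1,2,\dots$ in turn, we cover all but $\gamma^2n/24$ vertices of~$Z_i$ by disjoint boxes of side~$t$. Each box will lie in $Z_i\times X^{k-1}$ and in some $D_{S,c}$ with $(S,c)\in\cA$. While we treat~$Z_i$, at most $kig$ vertices of~$X$ have been used, and $s_zn\ge kig$ for all $z\in Z_i$. So, if $\gamma^2n/24$ vertices of~$Z_i$ are still unused, then at least $\beta\gamma^2n^k/24$ members of $Z_i\times X^{k-1}$ on unused vertices follow a member of~$\cA$. As $\eta$ is small, at least $\beta\gamma^2n^k/(200r)$ of them lie in a single~$D_{S,c}$. Lemma~\ref{lem:box} gives another box.

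At most $\gamma n/2$ vertices of~$Z'$, including~$Z_0$, lie outside the boxes. To finish, apply Lemma~\ref{lem:cycles} with $\gamma/4$ in place of~$\gamma$.
\end{proof}

\subsection{Random anchors}

We now show that random anchors give $1/s_z$ a bounded expectation. Fix $z\in Z$, and give each $(k-1)$-set $T\subseteq X$ the colour of $T\cup\{z\}$. For a family $\cH\subseteq\binom{X}{k-1}$, a $(k-2)$-set~$Q$ and a colour~$c$, the \emph{degree} of $(Q,c)$ is the number of members of~$\cH$ of colour~$c$ that contain~$Q$. Call $\cH$ \emph{$h$-thick} if all its non-zero degrees are at least~$hn$.

\begin{fact}\label{fact:thick}
Let $h>0$, let $\cH$ be $h$-thick and let $(S,c)$ be a coloured anchor. Suppose that the entries of~$S$ are distinct and lie in a member of~$\cH$ of colour~$c$. Then there is a random face in $F_z(\{(S,c)\})$, whose entries form a member of~$\cH$, which equals any given face with probability at most $(hn)^{-(k-1)}$ and contains any given vertex with probability at most $(k-1)/(hn)$. In particular, $F_z(\{(S,c)\})$ is $(h/(2k),h^{k-1}/2)$-spread.
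\end{fact}

\begin{proof}
Order that member as $(w_2,\dots,w_k)$ so that it ends with~$S$. Replace $w_2,\dots,w_k$ in turn, each by a uniformly random vertex for which the current set is a member of~$\cH$ of colour~$c$. There are at least $hn$ choices at each step.
\end{proof}

For $Y\subseteq X$, we \emph{peel}~$Y$ as follows. Start with $\cH=\binom{Y}{k-1}$. While $\cH\ne\emptyset$, choose a pair $(Q,c)$ of smallest non-zero degree, say $hn$, breaking ties by a fixed rule. Delete the $hn$ sets counted by this degree, and say that the pair and these sets have \emph{level}~$h$. Just before this deletion, $\cH$ is $h$-thick. No pair is chosen twice, so for large~$n$ the number of steps is at most
\begin{equation}\label{eq:steps}
r\binom{n}{k-2}\le\frac{kr}{n}\binom{n}{k-1}.
\end{equation}

Suppose that $b\ge2$, so $a=k-2$. Choose $S_0,\dots,S_r\in X^{k-2}$ and $c_1,\dots,c_r\in[r]$ independently and uniformly. We call
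\[
\cA=\{(S_0,c):c\in[r]\}\cup\{(S_j,c_j):j\in[r]\}
\]
a \emph{sample}. If almost all sets have high level, then $S_0$ alone is likely to make $F_z(\cA)$ spread. Otherwise the small contributions of $S_1,\dots,S_r$ add up.

\begin{lemma}\label{lem:sample}
Let $b\ge2$ and $1/n\ll\beta\ll s,1/r,1/k$, and let $\cA$ be a sample. Then $F_z(\cA)$ fails to be $(s,\beta)$-spread with probability at most $2k^2\sqrt{2ks}$.
\end{lemma}

\begin{proof}
Let $u=2ks$. We may assume that $\sqrt u\le1/(2k^2)$. Call a $(k-1)$-subset of~$X$ \emph{thin} if it belongs to no $u$-thick family.

\medskip\noindent\textbf{Case 1:} At most $2\sqrt u\binom{n}{k-1}$ sets are thin.

With probability at least $1-3\sqrt u$, the entries of~$S_0$ are distinct and lie in a set that is not thin. Then $F_z(\cA)$ is $(s,\beta)$-spread by Fact~\ref{fact:thick}.

\medskip\noindent\textbf{Case 2:} More than $2\sqrt u\binom{n}{k-1}$ sets are thin.

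Let $h_0=\sqrt u/(2kr)$. Consider any $Y\subseteq X$ with $|X\setminus Y|\le kun$, and peel it. The proportion of $(k-1)$-subsets of~$X$ that are not inside~$Y$ is at most $k^2u\le\sqrt u/2$. By~\eqref{eq:steps}, the proportion that have level less than~$h_0$ is at most $\sqrt u/2$. Thin subsets of~$Y$ have level less than~$u$. So at least $\sqrt u\binom{n}{k-1}$ sets have level in $[h_0,u)$. For a coloured anchor $(S,c)$, let $h_Y(S,c)$ be the level of the corresponding pair if this level is defined and lies in $[h_0,u)$, and let it be~$0$ otherwise. For uniformly random $(S,c)$, we get
\begin{equation}\label{eq:drift}
\mathbb E\,h_Y(S,c)\ge\frac{(k-2)!}{rn^{k-2}}\cdot\frac{\sqrt u}{n}\binom{n}{k-1}\ge\frac{\sqrt u}{kr}.
\end{equation}

We put weights on faces in $r$ steps, starting from zero. The \emph{load} of a vertex is the total weight of the faces containing it. Step~$j$ is \emph{active} if the total weight so far is less than~$un$; otherwise we do nothing. In an active step, let $Y$ be the set of vertices of~$X$ with load less than~$1$, so $|X\setminus Y|\le kun$. Now reveal $(S_j,c_j)$ and let $h=h_Y(S_j,c_j)$. If $h>0$, then Fact~\ref{fact:thick} applies to $(S_j,c_j)$ and an $h$-thick family inside~$Y$. Add $hn$ times the resulting probability distribution to the weights.

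A step increases loads only in~$Y$, and by at most $k-1$. So no load ever exceeds~$k$. Similarly, the total weight never exceeds~$2un$. Let $\theta$ be the probability that the final total weight is less than~$un$. Each step is active with probability at least~$\theta$, so~\eqref{eq:drift} gives
\[
2un\ge r\cdot\theta\cdot\frac{\sqrt u\,n}{kr}.
\]
Thus $\theta\le2k\sqrt u$.

Suppose that the final total weight is at least~$un$, and let $|W|\le sn$. The faces meeting~$W$ have weight at most $ksn=un/2$. Every face of positive weight lies in $F_z(\cA)$ and has weight at most $r(h_0n)^{-(k-2)}$. So at least $uh_0^{k-2}n^{k-1}/(2r)\ge\beta n^{k-1}$ members of $F_z(\cA)$ avoid~$W$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorb} assuming Lemma~\ref{lem:tiny}}

\begin{proof}
Let $1/n\ll\delta\ll\eta\ll\beta\ll1/J\ll\gamma\ll1/r,1/k$, where $J$ is an integer. Let $\cA$ be the union of three independent samples, so $|\cA|\le6r$. By Lemma~\ref{lem:sample}, for each $z\in Z$ and $s\in\{1,2^{-1},\dots,2^{-J}\}$, the set $F_z(\cA)$ fails to be $(s,\beta)$-spread with probability at most $C_1s^{3/2}$, where $C_1$ depends only on~$k$.

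Let $Z'$ be the set of vertices~$z$ for which $F_z(\cA)$ is $(s,\beta)$-spread for one of these values of~$s$, and let $s_z$ be the largest such value. Then $\mathbb E|Z\setminus Z'|\le\gamma n/4$ and
\[
\mathbb E\sum_{z\in Z'}\frac1{s_z}\le|Z|\Big(1+\sum_{j\ge1}2^j\cdot C_12^{-3(j-1)/2}\Big)=C_2|Z|,
\]
where $C_2\ge1$ depends only on~$k$. Set $\alpha=4kC_2$. By Lemma~\ref{lem:anchor}, the probability that some member of~$\cA$ is not $(\eta,\delta)$-good is at most $6r2^k\eta\le1/4$. By Markov's inequality, we can therefore fix $\cA$ so that all its members are good, $|Z\setminus Z'|\le\gamma n$ and $\sum_{z\in Z'}1/s_z\le4C_2|Z|\le n/k$.

Lemma~\ref{lem:greedy} gives at most $6r$ disjoint balanced cycles that cover all but $2\gamma n$ vertices of~$Z$. They leave at least $n-k|Z|\ge n/2$ vertices of~$X$ unused. Applying Lemma~\ref{lem:tiny} to the unused vertices of $X$ and~$Z$ completes the proof.
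\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover} assuming Lemma~\ref{lem:tiny}}

\begin{proof}
Here $\ell=a=k-1$. After setting aside at most one vertex, split the vertex set into halves $X$ and~$Z$, and now let $n$ denote their size. By symmetry it suffices to cover~$Z$ by $O_k(r)$ monochromatic tight cycles. Let $1/n\ll\delta\ll\eta\ll\beta\ll\gamma\ll1/r,1/k$.

Let $S$ be a uniformly random face with distinct entries. For $z\in Z$, peel~$X$ with respect to~$z$, and let $h_z$ and $c_z$ be the level and the colour of the set of entries of~$S$. A step of level~$h$ deletes $hn$ sets, so~\eqref{eq:steps} gives $\mathbb E(1/h_z)\le kr$. By Markov's inequality and Lemma~\ref{lem:anchor}, we can fix $S$ so that $\sum_z1/h_z\le2krn$ and $(S,c)$ is $(\eta,\delta)$-good for every~$c$.

Set aside the at most $\gamma n$ vertices with $h_z<\gamma/(2kr)$. For the others, Fact~\ref{fact:thick} shows that $F_z(\{(S,c_z)\})$ is $(s_z,\beta)$-spread, where $s_z=h_z/(2k)$. The numbers $1/s_z$ are each at most $n/(2k)$, and their sum is at most $4k^2rn$. So we can split these vertices into at most $(8k^3+1)r$ groups, on each of which $c_z$ is constant and $\sum1/s_z\le n/k$.

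Apply Lemma~\ref{lem:greedy} to each group separately, with one coloured anchor and with $\gamma/(9k^3r)$ in place of~$\gamma$. This gives at most one tight cycle for each group, and at most $2\gamma n$ vertices of~$Z$ remain uncovered. By Lemma~\ref{lem:tiny}, at most $2r$ tight cycles and $2kr$ single vertices cover these.
\end{proof}

\section{Absorbing very small sets}\label{sec:tiny}

We now prove Lemma~\ref{lem:tiny}. Following Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS}, we split most of~$Z$ into quadruples and arrange these into a bounded number of paths. That number is far larger than~$r$. We therefore first reserve, for each colour that will be used, a set of vertices through which all paths of that colour can be joined. We call this set a hub.

Densities of sets of faces are measured in~$X^{k-1}$. For $z\in Z$, let $L_c(z)=\{T:(z,T)\in G_c\}$. Given a set~$L$ of faces, two faces are \emph{$L$-adjacent} if all their mixtures lie in~$L$. The following is immediate from~\eqref{eq:path}.

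\begin{fact}\label{fact:adjacent}
Let $(z_1,T_1),\dots,(z_m,T_m)\in Z\times X^{k-1}$ be disjoint, where $m\ge2$ and $b\mid m$, and let $T_0=T_m$. If $T_{j-1}$ and $T_j$ are $L_c(z_j)$-adjacent for all $j\in[m]$, then these tuples are the rows of a $G_c$-cycle.
\end{fact}

The next lemma is a standard application of dependent random choice, see~\cite{FS}.

\begin{lemma}\label{lem:port}
For $0<d\le1$ there is $0<f(d)\le d$, depending only on $d$ and~$k$, such that the following holds. Let $(L_z)_{z\in B}$ be a non-empty finite family of sets of faces, each of density at least~$d$. Then there is a set $P\subseteq\bigcup_zL_z$ of density at least $f(d)$ with the following property. For all $T_0,T_4\in P$, there are at least $f(d)n^{3(k-1)}$ triples $(T_1,T_2,T_3)$ such that, for each $i\in[4]$, the faces $T_{i-1}$ and $T_i$ are $L_z$-adjacent for at least $f(d)|B|$ indices~$z$.
\end{lemma}

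\begin{proof}
Let $N=n^{k-1}$ and $\rho=d^{2^{k-1}}/2$. Join two faces, possibly equal, if they are $L_z$-adjacent for at least $\rho|B|$ indices~$z$. By Lemma~\ref{lem:box} and averaging, at least $\rho N^2$ ordered pairs are joined. Call an ordered pair \emph{bad} if it has fewer than $\rho^2N/40$ common neighbours.

Let $\Gamma$ be the neighbourhood of a uniformly random face, and let $y$ be the number of bad pairs in~$\Gamma$. Then $\mathbb E|\Gamma|^2\ge\rho^2N^2$ and $\mathbb Ey\le\rho^2N^2/40$. So we can fix $\Gamma$ with $|\Gamma|^2-20y\ge\rho^2N^2/2$. Let $P$ be the set of members of~$\Gamma$ that form a bad pair with at most $|\Gamma|/4$ members of~$\Gamma$. Then $|P|\ge4|\Gamma|/5$ and $|\Gamma|\ge\rho N/2$. Every member of~$P$ has a neighbour, so it lies in some~$L_z$. Given $T_0,T_4\in P$, at least $|\Gamma|/2$ faces~$T_2$ form a bad pair with neither. For each of these, there are at least $\rho^2N/40$ choices for each of $T_1$ and~$T_3$. So we may take $f(d)=\rho^5/6400$.
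\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiny}]
Let $d_0=1/2$ and $d_{j+1}=f(d_j/r)$. Put $d=d_r/r$, $d'=f(d^4/2)$ and $\kappa=2/d'^2$. Choose an integer~$q$ with $\gamma\ll1/q\ll d',1/r,1/k$.

\medskip\noindent\textbf{Step 1:} Choosing the hubs.

Let $\Omega_0$ be the set of faces with distinct entries. Suppose that we have chosen disjoint hubs in~$Z$ for $j$ different colours, and a set $\Omega_j\subseteq\Omega_0$ of density at least~$d_j$. Assign to each $z\in Z$ outside the hubs a colour~$c$ such that $L_c(z)\cap\Omega_j$ has density at least $d_j/r$. If some colour~$c$ without a hub is assigned to at least $q$ vertices, then let $q$ of them form the hub of~$c$. Apply Lemma~\ref{lem:port} to their sets $L_c(z)\cap\Omega_j$, call the resulting set $\Omega_{j+1}\subseteq\Omega_j$, and repeat.

The process stops with some $j\le r$. Let $\Omega=\Omega_j$, and keep the last assignment of colours. A colour without a hub is assigned to fewer than $q$ vertices. Since the sets $\Omega_i$ are nested, the conclusion of Lemma~\ref{lem:port} holds for every hub and all $T_0,T_4\in\Omega$, with constant at least~$d$.

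\medskip\noindent\textbf{Step 2:} Arranging the vertices of one colour.

Let $c$ be a colour with a hub. By convexity, among any $q$ sets of density at least~$d$, some four have an intersection of density at least $d^4/2$. So all but fewer than $q$ of the vertices assigned colour~$c$ can be split into quadruples~$B$ for which $\Omega\cap\bigcap_{z\in B}L_c(z)$ has density at least $d^4/2$. Applying Lemma~\ref{lem:port} to this single set gives a subset of~$\Omega$ of density at least~$d'$, which we call the \emph{port} of~$B$. If there are no quadruples, we do nothing more for this colour.

Join two quadruples if the intersection of their ports has density at least $d'^2/2$. For an independent set of size~$m$, the Cauchy--Schwarz inequality gives $m^2d'^2\le m+m^2d'^2/2$, so $m\le\kappa$. Partition this graph into as few paths as possible. Taking one end of each path gives an independent set, so there are at most $\kappa$ paths.

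Arrange the paths cyclically and place a \emph{junction} after each. Add fewer than $b$ further junctions so that the total number of \emph{items}, meaning quadruples and junctions, is divisible by~$b$. Let the port of a junction be~$\Omega$. Then the ports of any two successive items intersect in a set of density at least $d'^2/2$.

\medskip\noindent\textbf{Step 3:} Building the cycles.

We treat the colours in turn. Between any two successive items, choose a face in both their ports. Then, for each item lying between faces $T_0$ and~$T_4$, choose a triple $(T_1,T_2,T_3)$ as in Lemma~\ref{lem:port}, using the hub of~$c$ if the item is a junction. Over all colours, at most $k\gamma n+4kr(\kappa+b)$ vertices of~$X$ are needed. So all these faces can be chosen greedily to be disjoint.

Now give each item four vertices $z_1,\dots,z_4$ such that $T_{i-1}$ and $T_i$ are $L_c(z_i)$-adjacent. A quadruple uses its own vertices. The junctions use distinct vertices of the hub, which is possible as there are at least $dq\ge4(\kappa+b)$ candidates each time. By Fact~\ref{fact:adjacent}, the rows $(z_i,T_i)$ of all items form a $G_c$-cycle.

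\medskip\noindent\textbf{Step 4:} The last vertices.

We have used at most $r$ cycles, and at most $2rq$ vertices of~$Z$ are uncovered. At least $n/2$ vertices of~$X$ are unused. Classify the faces on distinct unused vertices by the colours that they form with the uncovered vertices. By Lemma~\ref{lem:box}, some class contains a product of $k-1$ sets of size~$2rq$. Each uncovered vertex sees a single colour on this product. By Fact~\ref{fact:adjacent}, one further cycle of each colour covers all but fewer than $2b$ of the vertices that see that colour, and these cycles can be taken disjoint. At most $2kr$ vertices remain.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

When $b$ divides~$k$, an $\ell$-cycle is a cyclic sequence of blocks of $b$ vertices, and its edges are the unions of $k/b$ consecutive blocks. We use this rigidity to make a few special vertices force almost $r$ cycles, which together miss most of the other vertices. As in the construction of Li and Wang~\cite{LW}, the colour of an edge is read from a list attached to one of its vertices, and the lists of the special vertices are random.

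\begin{proof}
A \emph{type} is an element of~$[8k]$, and a \emph{pattern} is a multiset of at most $k-1$ types. Let $p$ be the number of patterns. A \emph{palette} gives each pattern a list of $2k$ colours, with all $L=2kp$ colours distinct. Let $\eps=1/(8kL)$, $q=\lfloor r/L\rfloor$ and $N=Kr$, where $K$ is an integer with $1/r\ll1/K\ll1/k$.

Fix palettes $\Lambda_{N+1},\dots,\Lambda_{N+q}$ with pairwise disjoint colour sets, and choose palettes $\Lambda_1,\dots,\Lambda_N$ independently and uniformly. With positive probability the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:share} Any two of the $N+q$ palettes share at most two colours.
\item\label{it:hit} Whenever each pattern~$\pi$ is given a set $A_\pi$ of at least $\eps r$ colours, there are at least $2r$ indices $i\le N$ such that, for every~$\pi$, the list of~$\pi$ in~$\Lambda_i$ lies in~$A_\pi$.
\end{enumerate}
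Indeed, each of the $O_k(r^2)$ pairs violates~\ref{it:share} with probability $O_k(r^{-3})$. In~\ref{it:hit}, there are at most $2^{rp}$ choices of the sets, and each index succeeds independently with probability at least $(\eps/2)^L$. So~\ref{it:hit} follows from the Chernoff bound and a union bound.

Partition the $n$ vertices into classes $V_1,\dots,V_{N+q}$, where $|V_i|=(4kr)^i$ for $i\le N$ and the last $q$ classes are as equal as possible. The class $V_i$ has palette~$\Lambda_i$. Assign types to the $n$ vertices as evenly as possible. If $V_i$ is the first class that an edge~$e$ meets, then the \emph{pattern of~$e$} is the multiset of types in $e\setminus V_i$. Give $e$ a colour from the list of this pattern in~$\Lambda_i$ that is not in the palette of any other class meeting~$e$. Such a colour exists by~\ref{it:share}.

Consider a non-degenerate $\ell$-cycle of colour~$c$. Call a vertex \emph{active} if $c$ is in the palette of its class, and call a block active if it has an active vertex. The active vertices of an edge are exactly those in its first class. This class determines the pattern of the edge, because $c$ is on only one list of its palette. At most $n/q+O_{r,k}(1)$ vertices are active, and every edge contains one. So the cycle has at most $3kn/(2q)$ vertices.

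Let $e$ and $e'$ be successive edges, and consider the blocks $B=e\setminus e'$ and $B'=e'\setminus e$. If $e\cap e'$ has no active vertex, then both $B$ and $B'$ are active. Otherwise $e$ and $e'$ have the same first class and the same pattern, so the inactive vertices of $B$ and~$B'$ have the same multiset of types. It follows that all edges have the same number of active blocks. If this number is at least two, then all edges have the same first class, which we say \emph{owns} the cycle. If it is one, then the multiset of types in the inactive blocks is the same for all edges, and we call it the \emph{signature} of the cycle. The signature is contained in the pattern of every edge, and at least half of the vertices of the cycle have a type that occurs in it.

Now take a partition into fewer than $2r$ monochromatic $\ell$-cycles. Let $A_\pi$ be the set of colours~$c$ such that no cycle of colour~$c$ in the partition has a signature contained in~$\pi$. Suppose that $|A_\pi|\ge\eps r$ for all~$\pi$. Then some index~$i$ given by~\ref{it:hit} is such that $V_i$ owns no cycle. Hence $V_i$ is not the first class of any edge of any non-degenerate cycle of the partition. So each vertex of~$V_i$ lies in a degenerate cycle, or in an edge of a cycle that meets an earlier class. This gives $|V_i|<2kr+k^2\sum_{j<i}|V_j|$, which is false.

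Thus, for some~$\pi$, at least $(1-\eps)r$ cycles have a signature contained in~$\pi$. All such cycles together cover at most $2(k-1)\lceil n/(8k)\rceil\le n/4$ vertices. The other vertices need at least $q/(2k)\ge2\eps r$ further cycles, making at least $(1+\eps)r$ in total.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The order of magnitude in Theorems~\ref{thm:main} and~\ref{thm:cover} is optimal by a standard colouring, which also appears in~\cite{BL}.

\begin{proposition}\label{prop:r}
For all $1\le\ell<k$, $r\in\mathbb N$ and large~$n$, some $r$-edge-coloured $K_n^{(k)}$ cannot be covered by fewer than $r$ monochromatic $\ell$-cycles.
\end{proposition}

\begin{proof}
Partition the vertices into $V_1,\dots,V_r$ with $|V_1|>kr$ and $|V_i|>k^2r|V_{i-1}|$. Colour each edge by the index of the first class it meets. A non-degenerate cycle of colour~$j$ has at most $k^2|V_j|$ vertices and avoids all earlier classes. Among fewer than $r$ cycles, some colour~$i$ is not used by any non-degenerate cycle. Then $V_i$ is not covered.
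\end{proof}

The cycles in Theorem~\ref{thm:main} are very close to tight. In our construction, an interval of $k$ vertices can have the wrong colour only where a connecting path from Lemma~\ref{lem:anchor} changes a free pair. No two such intervals are consecutive, and by letting the side of the boxes grow slowly with~$n$ there are only $o(n)$ of them. So the partition conjectured by Bandyopadhyay and Lo exists for all $k\ge3$ and large~$n$ if the tight cycles may contain $o(n)$ edges of other colours, no two of them consecutive.

It remains to find the leading constant in Theorem~\ref{thm:main}. The construction in Section~\ref{sec:lower} relies on the block structure, which is absent when $k-\ell$ does not divide~$k$. We expect the prediction of Erd\H{o}s, Gy\'arf\'as and Pyber to be asymptotically correct in that case.

\begin{conjecture}
Fix $1\le\ell<k$ such that $k-\ell$ does not divide~$k$. For $n\ge n_0(r,k)$, every $r$-edge-coloured $K_n^{(k)}$ can be partitioned into at most $(1+o(1))r$ monochromatic $\ell$-cycles, where the error term tends to zero as $r\to\infty$.
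\end{conjecture}

Our value of $n_0$ is very large. It would be interesting to know whether Theorems~\ref{thm:main} and~\ref{thm:cover} hold when $n$ is only polynomial in~$r$.

\end{document}
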